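\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.25in]{geometry}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathop{\mathbb E}}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\h}{\mathbf h}
\newcommand{\bt}{\mathbf t}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Nm}{\mathrm N}
\newcommand{\eps}{\varepsilon}
\newcommand{\dint}{\,\mathrm d}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

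\title{Polar ranks and Birch's theorem for forms in many variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the smooth Hasse principle and weak approximation for a form of degree \(d\geq4\) over any number field, provided that one of its polar ranks is at least \(2^{d+1}-4\).
This rank is never smaller than the codimension of the singular locus, and it can be exponentially larger.
For this invariant the bound is best possible up to a factor \(O(d^{3/2})\).
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let \(K\) be a number field, let \(F\in K[x_1,\ldots,x_n]\) be a form of degree \(d\geq3\), and let \(\sigma\) be the dimension of the affine variety \(\nabla F=\mathbf 0\).
Write \(X^\circ\) for the nonsingular locus of the projective hypersurface \(F=0\).
The \emph{smooth Hasse principle} asserts that \(X^\circ(K)\) is nonempty if every \(X^\circ(K_v)\) is nonempty, and \emph{weak approximation} asserts that \(X^\circ(K)\) is dense in \(\prod_vX^\circ(K_v)\).
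For \(K=\QQ\), the smooth Hasse principle was established by Birch \cite{birch} under the condition
\[
 n-\sigma>(d-1)2^d.
\]
Skinner \cite{skinner} obtained both properties over every number field under the same condition.

For quartic forms over \(\QQ\), the required value of \(n-\sigma\) was lowered from \(49\) to \(41\) by Browning and Heath-Brown \cite{bhb}, to \(40\) by Hanselmann \cite{hanselmann}, and to \(30\) by Marmon and Vishe \cite{mv}.

For \(d\geq5\) and \(K=\QQ\), Browning and Prendiville \cite{bp} showed that \((d-\frac12\sqrt d)2^d\) suffices, and Diao and Wurzinger \cite{dw1} replaced this by \((d-\sqrt d+O(1))2^d\).
In a second paper \cite{dw2}, Diao and Wurzinger removed the factor \(d\) and proved the smooth Hasse principle over \(\QQ\) for
\begin{equation}\label{eq:dw}
 n-\sigma\geq2^{d+1}-3.
\end{equation}

In other directions, Yamagishi \cite{yamagishi} showed that \(\sigma\) can be replaced in Birch's condition by an invariant \(\mathcal H_F\leq\sigma\) of the Hessian matrix.
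Over \(\mathbb F_q(t)\), with \(q\) and the characteristic large, Hase-Liu \cite{haseliu} needs only quadratically many variables for smooth hypersurfaces.

In this paper we lower the bound in \eqref{eq:dw}, allow an arbitrary number field, and weaken the hypothesis on the singularities.
Write \(\partial_\h=\h\cdot\nabla\).
For a form \(G\) of degree \(e\) and \(0\leq j\leq e-2\), put
\[
 Z_j(G)=\bigl\{(\h_1,\ldots,\h_j,\x)\in\mathbb A^{(j+1)n}:
 \nabla(\partial_{\h_1}\cdots\partial_{\h_j}G)(\x)=\mathbf 0\bigr\}.
\]
We call the codimension \(\rho_j(G)\) of \(Z_j(G)\) the \emph{\(j\)-th polar rank} of \(G\).
Thus \(\rho_0(F)=n-\sigma\) and \(\rho_1(F)=n-\mathcal H_F\), while \(Z_{d-2}(F)\) is the multilinear variety that occurs in Birch's proof.
The polar ranks are nondecreasing in \(j\), by Lemma~\ref{lem:polar}.
Put
\[
 \ell=d-\lceil\log_2(d+2)\rceil.
\]

\begin{theorem}\label{thm:main}
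Let \(K\) be a number field and let \(F\in K[x_1,\ldots,x_n]\) be a form of degree \(d\geq4\).
Suppose that
\[
 \rho_\ell(F)\geq2^{d+1}-4.
\]
Then \(F\) satisfies the smooth Hasse principle and weak approximation.
\end{theorem}

We also obtain the expected asymptotic formula for the number of integral zeros; see Proposition~\ref{prop:asymptotic}.

\begin{corollary}\label{cor:sigma}
For \(d\geq4\), the smooth Hasse principle and weak approximation hold over every number field if \(n-\sigma\geq2^{d+1}-4\), and more generally if \(n-\mathcal H_F\geq2^{d+1}-4\).
\end{corollary}

The table lists the least admissible values of \(n-\sigma\).
\begin{center}
\begin{tabular}{@{}l|rrrrrr@{}}
\(d\)&5&6&7&8&9&10\\ \hline
\cite{skinner}, any \(K\)&129&321&769&1793&4097&9217\\
\cite{dw1}, \(K=\QQ\)&101&255&621&1468&3388&7675\\
\cite{dw2}, \(K=\QQ\)&61&125&253&509&1021&2045\\
Corollary~\ref{cor:sigma}, any \(K\)&60&124&252&508&1020&2044
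\end{tabular}
\end{center}

\medskip
The next result shows that Theorem~\ref{thm:main} reaches forms with \(n-\sigma\) only polynomial in \(d\), and that the base \(2\) in it cannot be reduced.

\begin{proposition}\label{prop:sharp}
Let \(d\geq5\) and \(E=\binom{\ell}{\lfloor\ell/2\rfloor}\), so that \(E\gg2^dd^{-3/2}\).
\begin{enumerate}
\item There is a form of degree \(d\) over \(\QQ\) with \(\rho_\ell\geq E\) for which weak approximation fails.
\item There is a form of degree \(d\) over \(\QQ\) that satisfies the hypothesis of Theorem~\ref{thm:main} and has \(n-\sigma\ll d^{3/2}\).
\end{enumerate}
\end{proposition}

For nonsingular forms, Colliot-Th\'el\`ene's conjecture predicts that \(n>d\) is enough.
We do not reach any subexponential bound in this case: all the polar ranks then equal \(n\), and over \(\QQ\) our gain on \eqref{eq:dw} is a single variable.

\medskip
We build on the method of \cite{dw2}, where van der Corput differencing with dilated shifts bounds the exponential sum near fractions with factorable denominators, and a second moment shows that these fractions cover most frequencies.
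The differencing goes back to Heath-Brown \cite{hb94} and was iterated by Marmon \cite{marmon}.
The shift lengths are those of \cite{bp}, and the second moment is in the manner of Jutila \cite{jutila}.
The result of \cite{dw2} is a large values estimate with exponent \(2^{d+1}-4\), which just fails when \(n-\sigma\) equals this number.

There are three new steps.
First, Lemma~\ref{lem:iterate} follows the polar ranks through the differencing.
Second, Lemmas~\ref{lem:pointwise} and~\ref{lem:low} locate the largest values of the sum without a second moment.
Third, Lemma~\ref{lem:middle} treats the next range by applying Parseval's identity in every differencing step.
This is a finite analogue of the averaged van der Corput method of Heath-Brown \cite{hb14}, which was also used in \cite{hanselmann,mv,dw1}.
The last two steps make the large values exponent strictly smaller.

\subsection*{Notation}
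Let \(m=[K:\QQ]\), let \(\OO\) be the ring of integers, \(\fd\) the different and \(\Nm\) the absolute norm.
Put \(V=K\otimes\RR\), and let \(|\cdot|\) be the largest modulus of a conjugate of a coordinate.
We write \(\psi(z)=\exp(2\pi i\Tr z)\) and \(\TT=V/\fd^{-1}\), with total measure \(1\), and \(\|\cdot\|\) denotes the distance to \(\fd^{-1}\).
The \emph{denominator} of \(\beta\in K/\fd^{-1}\) is the ideal \(\{x\in\OO:x\beta\in\fd^{-1}\}\).
The symbol \(\EE_{|\h|\leq H}\) denotes the average over \(\h\in\OO^n\) with \(|\h|\leq H\).

Throughout,
\[
 r=2^{d+1}-4,
\]
\(f\in\OO[\x]\) is a polynomial of degree \(d\geq4\) whose leading form \(F\) has \(\rho_\ell(F)\geq r\), and \(B\) is large.
A \emph{weight} is a smooth function on \(V^n\) whose support and derivatives are bounded independently of \(B\).
Implied constants may depend on \(K\), \(f\), \(\eps\) and these bounds.

We use three standard facts.
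Distinct elements of a fractional ideal \(\mathfrak a\) are at distance at least \((\Nm\mathfrak a)^{1/m}\), so a ball of radius \(Y\) contains \(O(1+Y^m/\Nm\mathfrak a)\) of them.
A nonzero element of \(\OO\) of size \(B^{O(1)}\) has \(O(B^\eps)\) divisors of size \(B^{O(1)}\).
Finally, for large \(T\), the prime ideal theorem for the principal class and the unit theorem give a set \(\mathcal P(T)\) of \(\gg T^m/\log T\) generators of distinct prime ideals, with \(|p|\leq T\) and \(\Nm p\gg T^m\) for all \(p\in\mathcal P(T)\).

\section{Auxiliary results}

\subsection{Polar ranks}

Part (2) of the following lemma extends \cite[Lemma~1]{bhb} and the direction average of \cite[Section~2]{dw2}.

\begin{lemma}\label{lem:polar}
Let \(G\) be a form of degree \(e\leq d\), possibly zero, and let \(1\leq j\leq e-2\).
\begin{enumerate}
\item In characteristic zero, \(\rho_{j-1}(G)\leq\rho_j(G)\leq2\rho_{j-1}(G)\).
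\item Let \(H\geq1\). Suppose that \(G\) is defined over \(K\), or over a residue field \(\OO/\fp\) into which \(\{h\in\OO:|h|\leq2H\}\) injects. Then
\[
 \EE_{|\h|\leq2H}H^{-m\rho_{j-1}(\partial_\h G)}\ll H^{-m\rho_j(G)},
\]
uniformly in \(G\) and \(\fp\).
\end{enumerate}
\end{lemma}

\begin{proof}
By Euler's identity, the intersection of the cone \(Z_j\) with the subspace \(\h_j=\x\) is a copy of \(Z_{j-1}\).
Hence \(\dim Z_{j-1}\geq\dim Z_j-n\), which is the first inequality.
For the second, project a component of \(Z_{j-1}\) of maximal dimension to \((\h_1,\ldots,\h_{j-1})\).
Let the image have dimension \(a\leq(j-1)n\) and the generic fibre dimension \(b\).
If \(\x\) is a smooth point of a reduced fibre and \(\h_j\) is tangent to the fibre at \(\x\), then differentiating the equations shows that \((\h_1,\ldots,\h_j,\x)\in Z_j\).
Therefore
\[
 \rho_j\leq(j+1)n-a-2b\leq2(jn-a-b)=2\rho_{j-1}.
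\]

For (2), put \(W_c=\{\h:\rho_{j-1}(\partial_\h G)\leq c\}\).
The fibre of \(Z_j(G)\) over \(\h_1=\h\) is the cone \(Z_{j-1}(\partial_\h G)\), whose dimension is its local dimension at the origin.
Chevalley's semicontinuity theorem, applied over the space of all forms over \(\ZZ\), shows that \(W_c\) is closed and is defined by \(O(1)\) equations of degree \(O(1)\).
Counting dimensions gives \(\dim W_c\leq n-\rho_j(G)+c\).
A variety \(W\) of bounded degree has \(O(|\mathcal A|^{\dim W})\) points in a product set \(\mathcal A^n\), by B\'ezout's theorem and induction on the dimension.
So the proportion of \(\h\) in \(W_c\) is \(O(H^{m(c-\rho_j(G))})\), and we sum over \(c\).
\end{proof}

Since \(d+2\leq2^{d-\ell}\) and \(d+2\leq2^{d-1}\), we have \(r/2^{\ell+1}=2^{d-\ell}(1-2^{1-d})\geq d+1\).
Together with Lemma~\ref{lem:polar}, this gives
\begin{equation}\label{eq:numerics}
 \frac r{2^{\ell+1}}\geq d+1,\qquad
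 n-\sigma\geq\frac r{2^\ell}\geq10,\qquad
 \rho_k(F)\geq r\quad(\ell\leq k\leq d-2).
\end{equation}

\subsection{Averaged differencing}

For a weight \(w\), a polynomial \(g\in\OO[\x]\) of degree at most \(d\), and \(\alpha\in\TT\), define
\[
 \Sigma(w,g;\alpha)=B^{-mn}\sum_{\x\in\OO^n}w(\x/B)\psi(\alpha g(\x)).
\]
Given a nonzero \(t\in\OO\) and \(\h\in\OO^n\) with \(|t\h|\ll B\), put
\[
 g_\h(\x)=\frac{g(\x+t\h)-g(\x)}t,\qquad
 w_\h(\y)=w(\y+t\h/B)\overline{w(\y)}.
\]
Then \(w_\h\) is a weight and \(g_\h\in\OO[\x]\).
If \(g\) has degree at most \(e\) and its part of degree \(e\) is \(G\), then \(g_\h\) has degree at most \(e-1\) and its part of degree \(e-1\) is \(\partial_\h G\).

\begin{lemma}\label{lem:difference}
Let \(H\geq1\) and \(0<|t|\leq B/H\). Then
\begin{equation}\label{eq:vdc}
 |\Sigma(w,g;\alpha)|^2\ll\EE_{|\h|\leq2H}|\Sigma(w_\h,g_\h;t\alpha)|.
\end{equation}
If \((t)\) is prime and \(g\) is not a constant polynomial modulo \(t\), then
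\begin{equation}\label{eq:parseval}
 \sum_{\gamma\in t^{-1}\fd^{-1}/\fd^{-1}}|\Sigma(w,g;\alpha+\gamma)|^2
 \ll\EE_{|\h|\leq2H}|\Sigma(w_\h,g_\h;t\alpha)|.
\end{equation}
Without the condition on \(g\), \eqref{eq:parseval} holds with an extra factor \(\Nm t\) on the right.
\end{lemma}

\begin{proof}
Put \(\phi(\x)=w(\x/B)\psi(\alpha g(\x))\) and \(\tilde\phi(\x)=\EE_{|\mathbf u|\leq H}\phi(\x+t\mathbf u)\).
Then \(\tilde\phi\) is supported in \(|\x|\ll B\), and expanding the square gives
\[
 \sum_\x|\tilde\phi(\x)|^2\ll B^{mn}\EE_{|\h|\leq2H}|\Sigma(w_\h,g_\h;t\alpha)|.
\]
For \(\gamma\in t^{-1}\fd^{-1}\), the function \(\psi(\gamma g(\x))\) is periodic modulo \(t\), so
\[
 B^{mn}\Sigma(w,g;\alpha+\gamma)=\sum_\x\psi(\gamma g(\x))\tilde\phi(\x).
\]
Taking \(\gamma=0\) and applying Cauchy--Schwarz proves \eqref{eq:vdc}.
By orthogonality and Cauchy--Schwarz, the left side of \eqref{eq:parseval} is
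\begin{align*}
 &\frac{\Nm t}{B^{2mn}}\sum_{c\bmod t}\Bigl|\sum_{g(\x)\equiv c\bmod t}\tilde\phi(\x)\Bigr|^2\\
 &\qquad\leq\frac{\Nm t}{B^{2mn}}\max_c\#\{|\x|\ll B:g(\x)\equiv c\bmod t\}\sum_\x|\tilde\phi(\x)|^2.
\end{align*}
The maximum is always \(O(B^{mn})\).
If \((t)\) is prime and \(g\) is nonconstant modulo \(t\), then \(g-c\) has at most \(d(\Nm t)^{n-1}\) zeros modulo \(t\), and the maximum is \(O(B^{mn}/\Nm t)\).
\end{proof}

We now iterate.
Let \(Q\geq1\) and \(\ell\leq k\leq d-2\), and put \(H_i=Q^{2^i}\).
Fix a weight \(w_0\) and nonzero \(t_1,\ldots,t_k\in\OO\) with \(|t_i|\leq B/H_i\), and put \(g_0=f\).
For \(|\h_i|\leq2H_i\), let \((w_i,g_i)\) be obtained from \((w_{i-1},g_{i-1})\) by differencing with \((t_i,\h_i)\).
Write
\[
 \Sigma_i(\alpha)=\Sigma(w_i,g_i;\alpha),\qquad
 G_i=\partial_{\h_1}\cdots\partial_{\h_i}F.
\]
Thus \(G_i\) is the part of \(g_i\) of degree \(d-i\), and its coefficients are \(O(H_1\cdots H_i)\).

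\begin{lemma}\label{lem:iterate}
Compute polar ranks either over \(K\), or over \(\OO/\fp\) for a prime \(\fp\) with \(\Nm\fp/H_k^m\) sufficiently large.
Let \(A_i=A_i(\h_1,\ldots,\h_i)\), for \(0\leq i\leq k\), be bounded nonnegative numbers.
Suppose that
\[
 A_{i-1}^2\ll\EE_{|\h_i|\leq2H_i}A_i\quad\text{whenever }G_{i-1}\neq0,
 \qquad
 A_k\ll H_k^{-m\min\{r,\rho_0(G_k)\}}.
\]
Then \(A_0\ll Q^{-mr}\).
\end{lemma}

\begin{proof}
We show by downward induction that \(A_i\ll H_i^{-m\min\{r,\rho_{k-i}(G_i)\}}\).
Assume this for \(i\).
If \(G_{i-1}=0\), the claim for \(i-1\) is trivial.
Otherwise Lemma~\ref{lem:polar} gives
\[
 A_{i-1}^2\ll H_i^{-mr}+\EE_{|\h_i|\leq2H_i}H_i^{-m\rho_{k-i}(\partial_{\h_i}G_{i-1})}
 \ll H_i^{-m\min\{r,\rho_{k-i+1}(G_{i-1})\}},
\]
and \(H_i=H_{i-1}^2\).
Finally \(\rho_k(F)\geq r\) by \eqref{eq:numerics}, and this rank is unchanged on reduction modulo all but finitely many primes.
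\end{proof}

By \eqref{eq:vdc}, the numbers \(A_i=|\Sigma_i(t_1\cdots t_i\alpha)|\) always satisfy the first hypothesis of Lemma~\ref{lem:iterate}.

\subsection{Completing the sum}

We use Deligne's theorem \cite[Th\'eor\`eme~8.4]{deligne} in the following form.
Let a polynomial in \(c\) variables over \(\mathbb F_q\) have degree \(e\) prime to \(q\) and a nonsingular leading form.
Then its sum against a nontrivial additive character has modulus at most \((e-1)^cq^{c/2}\).
The slicing in the next lemma follows \cite{bhb,dw2}.

\begin{lemma}\label{lem:complete}
Let \(g\in\OO[\x]\) have degree at most \(e\), where \(2\leq e\leq d\), and let \(G\) be its part of degree \(e\).
Let \(\beta\) have a squarefree denominator \(\fq\) that is prime to \(d!\) and has \(\nu\) prime factors.
Let \(M\) be an \(n\times c\) matrix of bounded integers such that \(G(M\z)\) is nonsingular modulo each prime dividing \(\fq\).
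Then, uniformly in \(\boldsymbol\gamma\in V^n\),
\[
 B^{-mn}\sum_{\x\in\OO^n}w(\x/B)\psi(\beta g(\x)+\boldsymbol\gamma\cdot\x)
 \ll d^{c\nu}\Bigl((\Nm\fq)^{-1/2}+\frac{(\Nm\fq)^{1/2}}{B^m}\Bigr)^c.
\]
The implied constant is linear in the supremum of finitely many derivatives of \(w\).
If \(\fq\) is a prime of sufficiently large norm, there is such an \(M\) with \(c=\rho_0(G\bmod\fq)\).
\end{lemma}

\begin{proof}
Replace \(\x\) by \(\x+M\z\), and average over \(\z\in\OO^c\) against a fixed smooth bump function of \(\z/B\).
It is then enough to bound, for each \(|\x|\ll B\), a sum
\[
 B^{-mc}\sum_{\z\in\OO^c}W(\z/B)\psi(\boldsymbol\gamma'\cdot\z)\,\psi(\beta g(\x+M\z)),
\]
where \(W\) is a weight on \(V^c\).
The last factor is periodic modulo \(\fq\).
By the Chinese remainder theorem and Deligne's theorem, its normalized Fourier coefficients are at most \(d^{c\nu}(\Nm\fq)^{-c/2}\).
Poisson summation therefore bounds the sum by
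\[
 d^{c\nu}(\Nm\fq)^{-c/2}\sum_{\boldsymbol\xi\in(\fq^{-1}\fd^{-1})^c}
 |\widehat W(B(\boldsymbol\xi+\boldsymbol\gamma'))|
 \ll d^{c\nu}(\Nm\fq)^{-c/2}\Bigl(1+\frac{\Nm\fq}{B^m}\Bigr)^c.
\]

For the last assertion we may assume \(c\geq1\).
By Bertini's theorem, \(G\) is nonsingular on a general subspace of dimension \(c\) over the algebraic closure of \(\OO/\fq\).
So the resultant of the partial derivatives of \(G(M\z)\) is a nonzero polynomial in \(M\), of degree \(D=O(1)\).
The characteristic exceeds \(D\), and hence the resultant is nonzero at some matrix with entries in \(\{0,\ldots,D\}\).
\end{proof}

\subsection{Rational approximation}

Define the \emph{height} of \(\alpha\in\TT\) by
\[
 R(\alpha)=\min\bigl\{\max(|q|,B^d|q\alpha-a|):(q,a)\in\OO\times\fd^{-1},\ (q,a)\neq(0,0)\bigr\}.
\]

\begin{lemma}\label{lem:lattice}
For \(Y\geq1\), the number of \(q\in\OO\) with \(|q|\leq Y\) and \(\|q\alpha\|\leq YB^{-d}\) is
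\[
 \ll\Bigl(1+\frac Y{R(\alpha)}+\frac{Y^2}{B^d}\Bigr)^m.
\]
\end{lemma}

\begin{proof}
The vectors \((q,B^d(q\alpha-a))\) form a lattice in \(V^2\) of covolume \(\asymp B^{md}\), which is an \(\OO\)-module of rank two.
Multiplication by a fixed \(\ZZ\)-basis of \(\OO\) shows that its successive minima satisfy \(\lambda_m\ll\lambda_1=R(\alpha)\) and \(\lambda_{2m}\ll\lambda_{m+1}\).
Minkowski's second theorem gives \(\lambda_1\lambda_{m+1}\asymp B^d\).
The number of lattice points of size at most \(Y\) is \(\ll(1+Y/\lambda_1)^m(1+Y/\lambda_{m+1})^m\), and the result follows.
\end{proof}

The next lemma is a counting version, over \(K\), of the second moment argument in \cite{jutila} and \cite[Section~3]{dw2}.
Let \(1\leq l\leq d-1\), and let \(T_1,\ldots,T_l,P\) be large and of size \(B^{O(1)}\).
Call \((\bt,p,\beta)\) \emph{admissible} if \(t_i\in\mathcal P(T_i)\) for each \(i\), \(p\in\mathcal P(P)\), and \(\beta\in K/\fd^{-1}\) is such that \(t_1\cdots t_l\beta\) has denominator \((p)\).

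\begin{lemma}\label{lem:cover}
Put \(U=PT_1\cdots T_l\).
Outside a set of measure \(O(B^{md+\eps}U^{-2m})\), each \(\alpha\in\TT\) satisfies \(\|\alpha-\beta\|\leq B^{-d}\) for
\[
 \gg B^{-md}U^{2m}(\log B)^{-d}
\]
admissible triples, and in particular for at least one.
\end{lemma}

\begin{proof}
Fix a nonzero smooth function \(\varphi\colon V\to[0,1]\) supported in the unit ball.
Let \(\Phi\) be the function on \(\TT\) obtained by summing the periodization of \(\varphi(B^d(\alpha-\beta))\) over all admissible triples.
Write \(t=t_1\cdots t_l\).
The Fourier coefficient of \(\Phi\) at \(y\in\OO\) is
\[
 B^{-md}\widehat\varphi(y/B^d)\sum_{\bt,p}\bigl(\Nm(pt)\mathbf 1_{pt\mid y}-\Nm(t)\mathbf 1_{t\mid y}\bigr).
\]
At \(y=0\) this is \(\gg B^{-md}U^{2m}(\log B)^{-d}\).
For \(y\neq0\) the sum over \(\bt,p\) is \(O(U^m(\Nm y)^\eps)\), by the divisor bound for ideals.
Parseval's identity then bounds the variance of \(\Phi\) by \(O(B^{-md+\eps}U^{2m})\).
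By Chebyshev's inequality, \(\Phi\) is at least half its mean outside a set of the stated measure.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Fix a weight \(w\) and write \(S(\alpha)=\Sigma(w,f;\alpha)\).
For a sufficiently large constant \(C_0\), put
\[
 \mathcal L(Q)=\{\alpha\in\TT:|S(\alpha)|>C_0Q^{-mr}\}.
\]
The minor arc estimate rests on the following bound, in which the positivity of \(\eta\) is the essential point.

\begin{proposition}\label{prop:large}
For each \(\delta>0\) there are \(C_0\) and \(\eta>0\) such that
\[
 \meas\mathcal L(Q)\ll B^{-md}Q^{mr-\eta}
 \qquad\text{for }B^\delta\leq Q\leq B^{1/2^{\ell+1}}.
\]
\end{proposition}

Put \(L=B^{1/(10r)}\).
We consider the three ranges
\begin{equation}\label{eq:ranges}
 Q^{r/2}\leq B^{6/5},\qquad
 B^{6/5}<Q^{r/2}\ \text{ and }\ Q^{2^{d-1}}\leq BL^{1/2},\qquad
 Q^{2^{d-1}}>BL^{1/2}.
\end{equation}
In the first range, large values occur only at points of small height.

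\begin{lemma}\label{lem:pointwise}
Let \(\eps>0\) and \(1\leq Q^{r/2}\leq B^{6/5}\).
If \(R(\alpha)\geq Q^{r/2}B^\eps\), then \(S(\alpha)\ll Q^{-mr}\).
\end{lemma}

\begin{proof}
Take \(k=d-2\), and put \(H=H_k^2\) and \(X=H_1\cdots H_k\).
Since \(d\geq4\),
\[
 XH=Q^{r/2},\qquad XH^2=Q^{3\cdot2^{d-1}-2}\leq(Q^{r/2})^{11/7}\leq B^{19/10}.
\]
In particular \(X\leq H\leq B\).
Put \(Y=B^{d-2}H\), and let \(C\) be a large constant.
There are \(\gg(Y/XH)^m\) tuples of nonzero \(t_i\in\OO\) with \(|t_i|\leq B/H_i\).
Call a tuple bad if some \(y\in\OO\) satisfies
\begin{equation}\label{eq:bad}
 0<|y|\leq CXH,\qquad\|t_1\cdots t_k\,y\alpha\|\leq CH/B^2.
\end{equation}
In that case \(q=t_1\cdots t_ky\) has \(0<|q|\leq CY\) and \(\|q\alpha\|\leq CYB^{-d}\).
By Lemma~\ref{lem:lattice} and the divisor bound, the proportion of bad tuples is, for any \(\eps'>0\),
\[
 \ll B^{\eps'}\Bigl(\frac X{B^{d-2}}+\frac{XH}{R(\alpha)}+\frac{XH^2}{B^2}\Bigr)^m.
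\]
This is \(o(1)\) for small \(\eps'\).
Fix a tuple that is not bad, and put \(\alpha'=t_1\cdots t_k\alpha\) and \(w_0=w\).

For any \(\h_1,\ldots,\h_k\), the polynomial \(g_k\) has degree at most two.
Squaring and applying Poisson summation gives, for every \(A\),
\[
 |\Sigma_k(\alpha')|^2\ll_AB^{-mn}\sum_{|\y|\ll B}\bigl(1+B\|\alpha'\nabla G_k(\y)\|\bigr)^{-A}.
\]
Choose a \(\ZZ\)-basis of \(\OO^n\).
The bilinear form \(\Tr(\alpha'\,\x\cdot\nabla G_k(\y))\) is given by a real symmetric matrix \(\Lambda\) of size \(mn\).
Let \(\mathcal N(Z)\) count the \(\y\in\ZZ^{mn}\) whose coordinates are less than \(Z\) in modulus and for which all coordinates of \(\Lambda\y\) are within \(Z/B^2\) of integers.
Cut the range of \(\y\) into \(O(1)\) boxes and the torus into cubes of side \(1/(2B)\).
Taking differences shows that the last sum is \(O(\mathcal N(B))\) when \(A>mn\).
Davenport's shrinking lemma \cite[Lemma~12.6]{davenport}, which applies to any real symmetric matrix, states that \(\mathcal N(B)\ll(B/H)^{mn}\mathcal N(H)\).

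If \(\y\) is counted by \(\mathcal N(H)\), then any nonzero coordinate of \(\nabla G_k(\y)\) would satisfy \eqref{eq:bad}.
Hence \(\nabla G_k(\y)=\mathbf 0\), and \(\mathcal N(H)\ll H^{m(n-\rho_0(G_k))}\).
We obtain \(\Sigma_k(\alpha')\ll H_k^{-m\rho_0(G_k)}\), and Lemma~\ref{lem:iterate}, over \(K\), completes the proof.
\end{proof}

Most points of small height have a much better bound.

\begin{lemma}\label{lem:low}
There is \(\eta_1>0\) with the following property.
For \(1\leq R\leq B^{5/4}\), the \(\alpha\) with \(R(\alpha)\leq R\) satisfy \(S(\alpha)\ll R^{-5m/2}\) outside a set of measure \(O(B^{-md}R^{2m-\eta_1})\).
\end{lemma}

\begin{proof}
Such an \(\alpha\) equals \(\beta+\theta\), where \(\beta\in q^{-1}\fd^{-1}/\fd^{-1}\), \(0<|q|\leq R\) and \(|q\theta|\leq RB^{-d}\).
For given \(q\) there are \(\Nm q\) choices of \(\beta\), and each accounts for measure \(O((R/B^d)^m/\Nm q)\).
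Let \(\tau>0\) be small, and let \(\fq\) be the denominator of \(\beta\).
We discard three classes.
\begin{itemize}
\item The \(q\) with a conjugate of modulus less than \(R^{1-\tau}\). There are \(O(R^{m-\tau})\) of these.
\item The \(q\) divisible by a squareful ideal \(\mathfrak b\) of norm greater than \(R^\tau\). There are \(\ll\sum_{\mathfrak b}R^m/\Nm\mathfrak b\ll R^{m-\tau/3}\) of these.
\item The \(\beta\) with \(\Nm\fq<R^{-\tau}\Nm q\). For each \(q\), these form a proportion \(O(R^{-\tau/2})\).
\end{itemize}
The discarded set has measure \(O(B^{-md}R^{2m-\tau/3})\).

By Bertini's theorem there is an integer matrix \(M\) with \(n-\sigma\) columns such that \(F(M\z)\) is nonsingular.
This persists modulo all primes outside a finite set, in which we include the divisors of \(d!\).
For the remaining \(\alpha\) we have \(|\theta|\leq R^\tau B^{-d}\).
Moreover \(\fq=\fq_1\fq_2\) with coprime factors, where \(\fq_1\) is squarefree and free of exceptional primes, and
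\[
 R^{m-O(\tau)}\ll\Nm\fq_1\leq R^m,\qquad\Nm\fq_2\ll R^\tau.
\]
Write \(\beta=\beta_1+\beta_2\) accordingly.
The function \(\psi(\beta_2f(\x))\) is a sum of \(R^{O(\tau)}\) linear phases with bounded coefficients.
The function \(w(\y)\psi(\theta f(B\y))\) has derivatives \(R^{O(\tau)}\) up to any fixed order.
Since \(B\geq R^{4/5}\), Lemma~\ref{lem:complete} and \eqref{eq:numerics} give
\[
 S(\alpha)\ll R^{O(\tau)}\bigl(R^{-m/2}+R^{m/2-4m/5}\bigr)^{n-\sigma}\ll R^{-3m+O(\tau)}.
\]
It remains to take \(\tau\) small.
\end{proof}

In the second range, the frequencies in \(\mathcal L(Q)\) would be so numerous that many of them merge during the differencing.
Inequality \eqref{eq:parseval} turns this into a saving.

\begin{lemma}\label{lem:middle}
In the second range of \eqref{eq:ranges}, we have \(\meas\mathcal L(Q)\leq B^{-md}Q^{mr}L^{-m}\).
\end{lemma}

\begin{proof}
Suppose not.
Take \(k=d-2\), let \(\eps>0\) be small in terms of \(r\), and put
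\[
 T_i=\frac B{H_i}\quad(1\leq i\leq k),\qquad
 H=\frac{H_k^2}L,\qquad T=T_{k+1}=\frac BH,\qquad P=B^{1-\eps}.
\]
The conditions on \(Q\) give \(1\leq H\leq BL^{-1/2}\).
Hence \(T\geq L^{1/2}\), and both \(H\) and \(H_k\) are \(o(P)\).
We apply Lemma~\ref{lem:cover} with \(l=k+1\), so that
\[
 U=B^{d-\eps}LQ^{-r/2}.
\]
The exceptional set has measure \(O(B^{-md+(2m+1)\eps}Q^{mr}L^{-2m})\), which is less than half that of \(\mathcal L(Q)\).

Integrate the number of admissible triples near \(\alpha\) over \(\mathcal L(Q)\).
It follows that for some \(|\theta|\leq B^{-d}\) there are \(\gg U^{2m}(\log B)^{-d}\meas\mathcal L(Q)\) admissible triples with \(\beta+\theta\in\mathcal L(Q)\).
There are \(O((U/T)^m)\) choices of \((t_1,\ldots,t_k,p)\), and we fix the most frequent one.
Writing \(t=t_{k+1}\), we obtain a set \(\mathcal J_0\) of pairs \((t,\beta)\) whose cardinality \(J\) satisfies
\begin{equation}\label{eq:J}
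 \frac J{(PT)^m}\gg\frac{(U/P)^m\meas\mathcal L(Q)}{(\log B)^d}
 \geq\frac{(Q^{r/2}/B)^m}{(\log B)^d}\gg L^{mr}.
\end{equation}
Here we used \(Q^{r/2}/B>B^{1/5}\) and \(L^r=B^{1/10}\).

Take \(w_0(\y)=w(\y)\psi(\theta f(B\y))\), which is a weight, so that \(\Sigma_0(\beta)=S(\beta+\theta)\).
For \(1\leq i\leq k\), let \(\mathcal J_i\) be the image of \(\mathcal J_{i-1}\) under \((t,\beta)\mapsto(t,t_i\beta)\).
Put \(s_i=2^{d-1-i}\) and
\[
 A_i(\h_1,\ldots,\h_i)=\Bigl(\frac1J\sum_{(t,\beta)\in\mathcal J_i}|\Sigma_i(\beta)|^{s_i}\Bigr)^{1/s_i}.
\]
These numbers are bounded, because \(|\mathcal J_i|\leq J\), and \(A_0>C_0Q^{-mr}\).
We verify the hypotheses of Lemma~\ref{lem:iterate} over \(\OO/(p)\).

Let \(1\leq i\leq k\) and \(G_{i-1}\neq0\).
The coefficients of \(G_{i-1}\) are \(O(Q^{2^i-2})\), and
\[
 Q^{2^i-2}/T_i\leq Q^{2^{d-1}-2}/B\leq L^{1/2}Q^{-2}=o(1).
\]
Therefore \(G_{i-1}\) is nonzero modulo \(t_i\).
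Each fibre of \(\mathcal J_{i-1}\to\mathcal J_i\) lies in a coset of \(t_i^{-1}\fd^{-1}\).
By \eqref{eq:parseval}, the sum of \(|\Sigma_{i-1}|^{2s_i}\) over the fibre above \((t,\beta)\) is at most
\[
 \Bigl(\sum_{\text{fibre}}|\Sigma_{i-1}|^2\Bigr)^{s_i}
 \ll\Bigl(\EE_{|\h_i|\leq2H_i}|\Sigma_i(\beta)|\Bigr)^{s_i}.
\]
Summing over \(\mathcal J_i\) and applying Minkowski's inequality gives \(A_{i-1}^2\ll\EE_{|\h_i|\leq2H_i}A_i\).

It remains to bound \(A_k\), where \(s_k=2\) and \(G_k\) is quadratic.
Put \(c=\rho_0(G_k\bmod p)\).
We may assume \(c\geq1\).
For \((t,\beta)\in\mathcal J_k\), the frequency \(t\beta\) has denominator \((p)\).
So for fixed \(t\), these \(\beta\) lie in \(O(P^m)\) cosets of \(t^{-1}\fd^{-1}\).
On each coset apply \eqref{eq:parseval} with \(t\) and \(H\).
The differenced sum has a linear phase with frequency \(t\beta\nabla G_k(\h)\).
Unless \(\nabla G_k(\h)\equiv\mathbf 0\bmod p\), this frequency is at distance \(\gg1/P\) from \((\fd^{-1})^n\), and the sum is \(O_A(B^{-A})\) for every \(A\).
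The congruence holds for a proportion \(O(H^{-mc})\) of the \(\h\), since \(H=o(P)\).
Each coset therefore contributes \(O(H^{-mc})\), with an extra factor \(\Nm t\) if \(t\) divides \(G_k\).
As \(G_k\neq0\) and \(T\geq L^{1/2}\), the latter happens for only \(O(1)\) values of \(t\).
With \(c'=\min\{r,c\}\), we deduce from \eqref{eq:J} that
\[
 A_k^2\ll\frac{(PT)^m}JH^{-mc}\ll L^{-mr}\Bigl(\frac L{H_k^2}\Bigr)^{mc'}\leq H_k^{-2mc'}.
\]
Lemma~\ref{lem:iterate} now gives \(A_0\ll Q^{-mr}\), with a constant independent of \(C_0\).
This is a contradiction when \(C_0\) is large.
\end{proof}

In the third range we argue as in \cite{dw2}, stopping before the polynomial becomes quadratic.

\begin{lemma}\label{lem:top}
In the third range of \eqref{eq:ranges}, with \(Q\leq B^{1/2^{\ell+1}}\), we have
\[
 \meas\mathcal L(Q)\ll B^{-md+\eps}Q^{mr}L^{-m}.
\]
\end{lemma}

\begin{proof}
Let \(k\) be the largest integer with \(H_k^2\leq B\), so that \(\ell\leq k\leq d-3\).
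Apply Lemma~\ref{lem:cover} with \(l=k\), \(T_i=B/H_i\) and \(P=(B/H_k)^2\).
Suppose that \(\alpha=\beta+\theta\), with \((\bt,p,\beta)\) admissible and \(|\theta|\leq B^{-d}\).
Absorb \(\theta\) into \(w_0\) as before.
Since \(P\geq B\), Lemma~\ref{lem:complete} gives
\[
 \Sigma_k(t_1\cdots t_k\beta)\ll(\sqrt P/B)^{m\rho_0(G_k\bmod p)}=H_k^{-m\rho_0(G_k\bmod p)}.
\]
Lemma~\ref{lem:iterate} shows that \(\alpha\notin\mathcal L(Q)\).
Therefore
\[
 \meas\mathcal L(Q)\ll B^{-md+\eps}(B^d/U)^{2m},\qquad
 B^d/U=B^{d-k-2}Q^{2^{k+2}-2}.
\]
We have \(B<Q^{2^{j+1}}\) for \(k<j\leq d-2\), and for \(j=d-2\) there is a further factor \(L^{-1/2}\).
Multiplying these inequalities gives \(B^d/U\leq Q^{r/2}L^{-1/2}\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
In the first range put \(R=Q^{r/2}B^\eps\), with \(\eps<1/20\).
Lemma~\ref{lem:pointwise} shows that \(R(\alpha)\leq R\) on \(\mathcal L(Q)\).
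Since \(R^{-5m/2}\leq Q^{-mr}\), Lemma~\ref{lem:low} gives \(\meas\mathcal L(Q)\ll B^{-md}R^{2m-\eta_1}\).
This is sufficient when \(\eps\) is small in terms of \(\delta\) and \(\eta_1\).
Lemmas~\ref{lem:middle} and~\ref{lem:top} cover the other two ranges, because \(Q\leq B\).
\end{proof}

We can now count zeros.
Normalize the measures on \(V^n\) and \(V\) so that \(\OO^n\) and \(\fd^{-1}\) have covolume one.
For \(\beta\) with denominator \(\fq_\beta\) and for \(\gamma\in V\), put
\[
 S_\beta=(\Nm\fq_\beta)^{-n}\sum_{\x\bmod\fq_\beta}\psi(\beta f(\x)),\qquad
 I(\gamma)=\int_{V^n}w(\y)\psi(\gamma F(\y))\dint\y.
\]

\begin{proposition}\label{prop:asymptotic}
The singular series \(\mathfrak S=\sum_{\beta\in K/\fd^{-1}}S_\beta\) and the singular integral \(\mathfrak I=\int_VI(\gamma)\dint\gamma\) converge absolutely.
For some \(\kappa>0\),
\[
 \sum_{\substack{\x\in\OO^n\\f(\x)=0}}w(\x/B)=\mathfrak S\mathfrak IB^{m(n-d)}+O(B^{m(n-d)-\kappa}).
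\]
\end{proposition}

\begin{proof}
The left side is \(B^{mn}\int_\TT S(\alpha)\dint\alpha\).
Put \(Y=B^{1/(m+5)}\).
Let \(\mathfrak M(Y)\) be the union of the sets \(\{\beta+\theta:|\theta|\leq YB^{-d}\}\) over all \(\beta\) with \(\Nm\fq_\beta\leq Y\), and let \(\mathfrak m\) be its complement.
A nonzero \(q\in\OO\) has \(\Nm q\leq|q|^m\) and \(|q^{-1}|\leq|q|^{m-1}\).
Hence \(R(\alpha)>Y^{1/m}\) on \(\mathfrak m\).
Define \(Q_0\) by \(Q_0^{r/2}=Y^{1/(2m)}\).
Lemma~\ref{lem:pointwise} gives \(S(\alpha)\ll Q_0^{-mr}\) on \(\mathfrak m\).
Now decompose dyadically according to the size of \(S\), from \(Q_0\) up to \(Q_1=B^{1/2^{\ell+1}}\).
Proposition~\ref{prop:large} and \eqref{eq:numerics} give
\begin{equation}\label{eq:minor}
 \int_{\mathfrak m}|S(\alpha)|\dint\alpha\ll B^{-md}Q_0^{-\eta}+Q_1^{-mr}\ll B^{-md}Y^{-\kappa_1}
\end{equation}
for some \(\kappa_1\in(0,1)\).

The arcs in \(\mathfrak M(2Y)\) are disjoint and have total measure \(O(Y^{m+2}B^{-md})\).
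On them, splitting \(\x\) into classes modulo \(\Nm\fq_\beta\) and comparing sums with integrals gives
\begin{equation}\label{eq:major}
 S(\beta+\theta)=S_\beta I(B^d\theta)+O(Y^2/B).
\end{equation}
The error term contributes \(O(B^{-md}Y^{-1})\) to the integral.

As in \cite{dw2}, convergence follows from the minor arc bound.
Indeed, \(\mathfrak M(2Y)\setminus\mathfrak M(Y)\) lies in \(\mathfrak m\).
Taking \(\beta=0\) in \eqref{eq:major}, and using \eqref{eq:minor}, gives
\[
 \int_{Y<|\gamma|\leq2Y}|I(\gamma)|\dint\gamma\ll Y^{-\kappa_1}.
\]
Next use a weight with \(I(0)\neq0\), and restrict \(B^d\theta\) to a small fixed ball.
This gives
\[
 \sum_{Y<\Nm\fq_\beta\leq2Y}|S_\beta|\ll Y^{-\kappa_1}.
\]
Both bounds hold for all large \(Y\).
So \(\mathfrak S\) and \(\mathfrak I\) converge absolutely with tails \(O(Y^{-\kappa_1})\), and integrating \eqref{eq:major} over \(\mathfrak M(Y)\) completes the proof.
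\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that \(F\in\OO[\x]\) and that \(F\) has a nonsingular zero \(\x_v\) at each place \(v\), integral when \(v\) is finite.
We approximate these zeros at the archimedean places and at a given finite set of primes.
Let \(D\) be a positive integer divisible by a high power of each of these primes.
Choose \(\mathbf a\in\OO^n\) with \(\mathbf a\equiv\x_v\bmod D\) for all \(v\mid D\), and put \(f(\x)=F(\mathbf a+D\x)\).
The leading form \(D^dF\) has the same polar ranks as \(F\).

The polynomial \(f\) has a nonsingular integral zero at every finite place.
By absolute convergence, \(\mathfrak S\) is the product of the local densities of \(f\).
Each is positive by Hensel's lemma, so \(\mathfrak S>0\).
Take \(w\geq0\) supported in a small neighbourhood of \((\x_v)_{v\mid\infty}\) and positive at that point.
Then \(F\colon V^n\to V\) is a submersion on the support of \(w\), and Fourier inversion gives \(\mathfrak I>0\).

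For large \(B\), Proposition~\ref{prop:asymptotic} supplies a zero \(\x\) of \(f\) with \(\x/B\) in the support of \(w\).
Then \(\mathbf a+D\x\) is a nonsingular zero of \(F\), and it is projectively close to \(\x_v\) at all the prescribed places.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sigma}]
We have \(\ell\geq1\), so Lemma~\ref{lem:polar} gives \(\rho_\ell(F)\geq n-\mathcal H_F\geq n-\sigma\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Put \(b=\lfloor\ell/2\rfloor\geq1\) and \(a=d-b\), and consider
\[
 F_0=G(\y)H(\z),\qquad
 G=\sum_{j=1}^{2E}(-1)^jy_j^a,\qquad H=\sum_{j=1}^{2E}(-1)^jz_j^b.
\]
We claim that \(\rho_\ell(F_0)\geq E\).
Write \(\h_i=(\mathbf u_i,\mathbf v_i)\).
For \(J\subset\{1,\ldots,\ell\}\), put \(H_J=(\prod_{i\in J}\partial_{\mathbf v_i})H(\z)\).
By Leibniz's rule, the equation of \(Z_\ell(F_0)\) that corresponds to \(y_j\) is
\[
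 \sum_{|I|\leq a-1}\frac{a!}{(a-1-|I|)!}\,H_{I^c}\,y_j^{a-1-|I|}\prod_{i\in I}u_{ij}=0.
\]
Since \(\ell-b\leq a-1\), every \(H_J\) with \(|J|=b\) occurs here.
Suppose that one of these is nonzero.
Then, for fixed \(\z\) and \(\mathbf v_i\), we have \(2E\) nontrivial equations in disjoint sets of variables, so this part of \(Z_\ell(F_0)\) has codimension at least \(2E\).

On the remaining part we have the \(E\) equations
\[
 \sum_{j=1}^{2E}(-1)^j\prod_{i\in J}v_{ij}=0\qquad(|J|=b).
\]
If their Jacobian has rank less than \(E\), then for some \([\lambda_J]\in\mathbb P^{E-1}\), each of the \(2E\) vectors \((v_{ij})_i\) is a critical point of the nonconstant polynomial \(\sum_J\lambda_J\prod_{i\in J}v_i\).
This locus has codimension at least \(2E-(E-1)>E\).
Away from it the equations define a smooth variety of codimension \(E\), and the claim follows.

The form \(F_0\) has nonsingular rational zeros \(P_1\) and \(P_2\) with \(H(P_1)\neq0\) and \(G(P_2)\neq0\).
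A rational point close to \(P_1\) over \(\RR\) and close to \(P_2\) over \(\QQ_2\) has \(GH\neq0\).
So weak approximation fails, which proves (1).

For (2), take the sum of \(s=\lceil r/E\rceil\ll d^{3/2}\) copies of \(F_0\) in disjoint variables.
Its variety \(Z_\ell\) is a product, so \(\rho_\ell\geq sE\geq r\).
The common zeros of the \(2s\) factors are singular points, and hence \(n-\sigma\leq2s\).
\end{proof}

\end{document}
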